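\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PCurr}{\mathbb{P}\mathrm{Curr}}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ar}{\rightsquigarrow}

\begin{document}

\title{Hyperbolic extensions of free groups with many fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

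\begin{abstract}
We prove that a hyperbolic free-by-free group does not determine whether its monodromy is convex cocompact, or even irreducible. For all $m\ge2$ and $k\ge1$ we construct a hyperbolic group that fibers over the free group of rank $m$ in $2^k$ ways, with finitely generated free fibers. One of these monodromy groups preserves a proper free factor, and all the others are convex cocompact.
\end{abstract}

\maketitle

\section{Introduction}

Let $F=F_N$ be a free group of finite rank $N\ge3$. A \emph{fibration} of a group $E$ with fiber $F$ is a short exact sequence
\[
1\longrightarrow F\longrightarrow E\longrightarrow Q\longrightarrow 1 .
\]
Two fibrations are distinct if their fibers are distinct subgroups of $E$. Conjugation in $E$ induces the \emph{monodromy} $Q\to\Out(F)$. When the monodromy is injective, with image $\Gamma$, the group $E$ is isomorphic to the preimage $E_\Gamma$ of $\Gamma$ in $\Aut(F)$.

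An extension of a closed surface group by a subgroup of its mapping class group is hyperbolic exactly when that subgroup is convex cocompact \cite{FM,Ha}. So for surfaces, convex cocompactness can be read off from the extension as an abstract group. A finitely generated subgroup $\Gamma<\Out(F)$ is called \emph{convex cocompact} if its orbit maps to the free factor graph are quasi-isometric embeddings. Dowdall and Taylor \cite{DT1} showed that $E_\Gamma$ is hyperbolic when $\Gamma$ is convex cocompact and \emph{purely atoroidal}, that is, no element of infinite order fixes a nontrivial conjugacy class. Here hyperbolicity does not imply convex cocompactness, whether $\Gamma$ is cyclic \cite{Br} or free of higher rank \cite{Gh,Uy2}. Dowdall and Taylor \cite{DT2} recovered a converse by adding a condition on those geodesics of $E_\Gamma$ that represent elements of proper free factors of $F$. This condition refers to the subgroup $F$, and so leaves the following question:
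\[
\textit{Does the abstract hyperbolic group $E_\Gamma$ determine whether $\Gamma$ is convex cocompact?}
\]

An infinite cyclic group $\langle\varphi\rangle$ is convex cocompact exactly when $\varphi$ is \emph{fully irreducible}, which means that $\varphi$ has no periodic conjugacy class of proper free factors \cite{BF}. In this case the question was raised by Dowdall, Kapovich and Leininger \cite{DKL}. Mutanguha \cite{Mu} proved that the answer is yes: although a hyperbolic free-by-cyclic group can have infinitely many fibrations, if one monodromy is fully irreducible then so are all the others. To our knowledge the question has not been decided for non-cyclic $\Gamma$. We show that the answer is no for free groups of every rank $m\ge2$.

\begin{theorem}\label{main}
Let $m\ge2$ and $k\ge1$, and put $N=k\bigl(m+4m\,(2m)!+6m(2m-1)\bigr)$. There is a hyperbolic group $E$ with $2^k$ distinct fibrations
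\[
1\longrightarrow F_N\longrightarrow E\longrightarrow F_m\longrightarrow1,
\]
all with injective monodromy, such that:
\begin{enumerate}
\item for one of them, the monodromy group preserves a proper free factor of the fiber;
\item for the other $2^k-1$, the monodromy group is convex cocompact.
\end{enumerate}
\end{theorem}

\begin{remark}
The Euler characteristic of $E$ is $(m-1)(N-1)$. Thus, for fixed $m$, the number of convex cocompact fibrations of a hyperbolic group can grow exponentially with its Euler characteristic.
\end{remark}

\begin{remark}
The group $E$ is assembled from $k$ modified copies of $F_m\times F_m$, joined along the diagonal, and a fibration is a choice of one of the two projections in each copy. This way of multiplying fibrations is due to Salter \cite{Sa}, who used it for surface bundles over surfaces. His bundles have reducible monodromy, and their fundamental groups contain $\ZZ^2$. Our task is to modify the products so that both projections survive, the total group becomes hyperbolic, and an invariant free factor is destroyed for one projection but not for the other.
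\end{remark}

Convex cocompactness in Theorem \ref{main} comes from the following ping-pong criterion, whose terms are defined in Section \ref{patterns}. Roughly, a twisting pattern prescribes $m$ automorphisms of $F$ up to a choice of isomorphisms between certain free factors, and an $R$-twist is a sufficiently complicated choice.

\begin{theorem}\label{criterion}
For every admissible twisting pattern on $F$ and every sufficiently large $R$, the automorphisms $\alpha_1,\dots,\alpha_m$ determined by any choice of $R$-twists freely generate a convex cocompact, purely atoroidal subgroup of $\Out(F)$.
\end{theorem}

The usual source of convex cocompact groups is to take high powers of independent fully irreducible automorphisms \cite{BFH,KL}. This is not available to us, since passing to a subgroup of infinite index in the base of one fibration does not preserve the others. Instead we take high powers only inside proper free factors, in the spirit of Taylor \cite{Ta}. The growth estimate in our proof is a variant of the ``three out of four'' argument of Mosher \cite{Mo} and Bestvina--Feighn--Handel \cite{BFH}. Distance in the free factor graph is detected by Whitehead's cut vertex lemma.

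The case $k=1$ of Theorem \ref{main} answers the question above.

\begin{corollary}\label{notinvariant}
For each $m\ge2$ there are $N\geq 3$ and free subgroups $\Gamma,\Gamma'<\Out(F_N)$ of rank $m$ such that $E_\Gamma$ and $E_{\Gamma'}$ are isomorphic hyperbolic groups, $\Gamma$ is convex cocompact, and $\Gamma'$ contains no fully irreducible element. For $m=2$ one can take $N=230$.
\end{corollary}

\section{Preliminaries}

\subsection{Words and bounded cancellation}

We write $g^h=h^{-1}gh$, and $F(V)$ for the free group on a set $V$. If $X$ is a basis of $F$, then $[g]_X$ denotes the reduced $X$-word for $g\in F$. For a nontrivial element or conjugacy class $w$, we let $w_X$ be a cyclically reduced $X$-word in the conjugacy class. It is unique up to cyclic permutation, and we also regard it as a cyclic word.

\begin{lemma}\label{bcl}
For any two bases $X,Y$ of $F$ there is a constant $C$ with the following property. If $g_1,\dots,g_n$ are disjoint subwords of a reduced $X$-word $g$, then the words obtained from $[g_1]_Y,\dots,[g_n]_Y$ by deleting $C$ letters at each end occur disjointly in $[g]_Y$.
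\end{lemma}

\begin{proof}
Abbreviate $[\,\cdot\,]_Y$ to $[\,\cdot\,]$. By Cooper's lemma \cite{Co} there is $C_0$ such that, whenever a product $uv$ of $X$-words is reduced, at most $C_0$ letters of $[u]$ cancel against $[v]$. Let $C=2C_0$, and let $u_i$ be the prefix of $g$ that precedes $g_i$.

All but the first $C_0$ letters of $[g_i]$ form a suffix of $[u_ig_i]$, and all but the last $C_0$ letters of $[u_ig_i]$ form a prefix of $[g]$. Hence the trimmed word $[g_i]$ occurs in $[g]$ and ends at position $|[u_ig_i]|-C$. If $g_j$ comes after $g_i$, then the number of letters preceding the trimmed $[g_j]$ is
\[
|[u_jg_j]|-|[g_j]|+C\ \ge\ |[u_j]|\ \ge\ |[u_ig_i]|-C_0 .
\]
So these occurrences are disjoint.
\end{proof}

\subsection{Free factors and Whitehead graphs}

Proper free factors are understood to be nontrivial. Their conjugacy classes are the vertices of the \emph{free factor graph} $\FF$, in which two classes span an edge when they have nested representatives.

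\begin{theorem}[{\cite[Theorem 1.1]{DT1}}]\label{DT}
If a finitely generated subgroup $\Gamma<\Out(F)$ is purely atoroidal and an orbit map $\Gamma\to\FF$ is a quasi-isometric embedding, then $E_\Gamma$ is hyperbolic.
\end{theorem}

A finite set $U$ of nontrivial elements, or conjugacy classes, is \emph{separable} if there is a nontrivial decomposition $F=A*B$ such that each member of $U$ is conjugate into $A$ or into $B$. The \emph{Whitehead graph} of $U$ in a basis $X$ has vertex set $X\cup X^{-1}$. It has an edge from $x^{-1}$ to $x'$ whenever $xx'$ is a subword of $(u_X)^2$ for some $u\in U$.

\begin{theorem}[Whitehead \cite{Wh}, Stallings \cite{St}]\label{whitehead}
The set $U$ is not separable if and only if there is a basis in which its Whitehead graph is connected and has no cut vertex.
\end{theorem}

We also use Serre's lemma \cite[\S I.6.5]{Se}: if $g_1,\dots,g_n$ are automorphisms of a tree, and all the $g_i$ and all the $g_ig_j$ fix vertices, then $g_1,\dots,g_n$ have a common fixed vertex.

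\subsection{Geodesic currents}

Fix a basis of a finitely generated free group $A$. A \emph{geodesic current} $\mu$ on $A$ can be viewed as a finite measure on the space of bi-infinite reduced words that is invariant under the shift and under inversion; see \cite{Ka}. For a nonempty reduced word $c$, let $\langle c,\mu\rangle$ be the measure of the cylinder defined by $c$. Let $\|\mu\|$ be the sum of $\langle x,\mu\rangle$ over the basis letters $x$. Both are continuous in $\mu$.

Each $g\neq1$ has a counting current $\eta_g$. The number $\langle c,\eta_g\rangle$ counts the positions in the cyclic word of $g$ from which $c$ or $c^{-1}$ can be read, and $\|\eta_g\|$ is the length of that cyclic word. The group $\Aut(A)$ acts on the compact metrizable space $\PCurr(A)$ of projective classes of nonzero currents, and $\Psi[\eta_g]=[\eta_{\Psi(g)}]$.

\begin{theorem}[\cite{Ma,Uy1}]\label{NS}
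Let $\Psi\in\Aut(A)$ be fully irreducible and atoroidal. Then $\Psi$ has fixed points $[\mu_-],[\mu_+]\in\PCurr(A)$ such that, for any neighborhoods $U_\pm$ of $[\mu_\pm]$, we have $\Psi^j(\PCurr(A)\setminus U_-)\subset U_+$ for all large $j$.
\end{theorem}

Such automorphisms exist in every rank at least $3$; see for instance \cite{CP}. Since $\Psi$ is atoroidal, neither of the points $[\mu_\pm]$ has the form $[\eta_g]$.

\section{Ping-pong for twisting patterns}\label{patterns}

In this section we prove Theorem \ref{criterion}. From now on $D=\{\pm1,\dots,\pm m\}$.

\subsection{Twists}

A \emph{marked alphabet} is a finite set $V$ with a subset $V^\circ$ of \emph{marked} letters such that $2\le|V^\circ|<|V|$. An element of $F(V)$ is \emph{$R$-full} if its reduced word contains, as a subword, every reduced word of length $R$ in the marked letters and their inverses. This property is invariant under inversion.

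\begin{definition}
Let $V,\bar V$ be marked alphabets with $|V|=|\bar V|$. An \emph{$R$-twist} from $V$ to $\bar V$ is a pair $(\tau,y)$, where $\tau\colon F(V)\to F(\bar V)$ is an isomorphism and $y\in F(\bar V)$, such that:
\begin{enumerate}
\item[(T1)] for each $g\ne1$ in $F(V)$, either every conjugate of $g$ is $R$-full, or every conjugate of $\tau(g)$ is $R$-full;
\item[(T2)] for each $g\in F(V)$, at least one of $g$ and $y\,\tau(g)$ is $R$-full.
\end{enumerate}
Its \emph{inverse} is the pair $(\tau^{-1},\tau^{-1}(y)^{-1})$, which is an $R$-twist from $\bar V$ to $V$.
\end{definition}

\begin{proposition}\label{twistsexist}
For all $R\ge1$ there is an $R$-twist from $V$ to $\bar V$.
\end{proposition}

\begin{proof}
Let $A$ be a free group of rank $|V|\ge3$ with a fixed basis, and let $\Psi$ and $\mu_\pm$ be as in Theorem \ref{NS}. Given a letter $x$, an \emph{$x$-gap} of a reduced word or cyclic word is a subword lying between two consecutive occurrences of $x^{\pm1}$.

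\begin{claim*}
There are an isomorphism $\theta_-\colon A\to F(V)$, an unmarked letter $x\in V$, and a neighborhood $U_-$ of $[\mu_-]$ such that, whenever $[\eta_g]\in U_-$, the cyclic word of $\theta_-(g)$ has at least two $R$-full $x$-gaps.
\end{claim*}

Choose a basis letter $x$ with $\langle x,\mu_-\rangle>0$, and identify the basis of $A$ with $V$ so that $x$ is unmarked. By Poincar\'e recurrence there is a reduced word $c=xux^{\pm1}$, where $u$ does not involve $x$, such that $\langle c,\mu_-\rangle>\delta\|\mu_-\|$ for some $\delta>0$. Let $U_-$ be the open set defined by $\langle c,\mu\rangle>\delta\|\mu\|$, with the finitely many points $[\eta_g]$ for which $\|\eta_g\|\le1/\delta$ removed. This is a neighborhood of $[\mu_-]$. If $[\eta_g]\in U_-$, then $\langle c,\eta_g\rangle\ge2$, so two different $x$-gaps of the cyclic word of $g$ come from occurrences of $c^{\pm1}$.

Let $W\in F(V^\circ)$ be cyclically reduced and $R$-full. As $|V^\circ|\ge2$, we may assume that $W$ does not commute with $u$, unless $u=1$. Let $\theta_-$ send $x$ to $xW^n$ and fix the other letters. No letter $x^{\pm1}$ cancels when $\theta_-$ is applied to a cyclic word. The gap in an occurrence of $c$ becomes $W^nu$ if $c=xux$, and becomes $W^nuW^{-n}$ if $c=xux^{-1}$, in which case $u\neq 1$. The cancellation in these products is bounded independently of $n$. So for large $n$ the new gap contains $W$, and the claim follows.

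A reduced word representing a conjugate of $\theta_-(g)$ contains a cyclic permutation of the cyclic word, and so retains all but at most one of its $x$-gaps. Thus, if $[\eta_g]\in U_-$, every conjugate of $\theta_-(g)$ has an $R$-full $x$-gap. Such a gap survives multiplication by any element of $F(V^\circ)$.

Define $\theta_+\colon A\to F(\bar V)$ and $U_+$ in the same way from $\mu_+$, and choose $j$ as in Theorem \ref{NS}. For every $g\ne1$, either $[\eta_g]\in U_-$ or $[\eta_{\Psi^j(g)}]\in U_+$. Hence $\tau=\theta_+\Psi^j\theta_-^{-1}$ satisfies (T1).

Finally choose $R$-full elements $W_-\in F(V^\circ)$ and $W_+\in F(\bar V^\circ)$, and put $y=W_+\tau(W_-)^{-1}$. Every element of $F(V)$ has the form $W_-\theta_-(g)$, and
\[
y\,\tau\bigl(W_-\theta_-(g)\bigr)=W_+\,\theta_+(\Psi^j(g)).
\]
If $g=1$, both elements are $R$-full. If $g\ne1$, one of them has an $R$-full gap. This proves (T2).
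\end{proof}

\subsection{Patterns and syllables}

\begin{definition}
A \emph{twisting pattern} on $F$ is a family of bases $X_e$, $e\in D$, with the following structure.
\begin{enumerate}
\item Each $X_e$ is the disjoint union of some marked alphabets, called \emph{blocks}, a set of \emph{anchored letters}, and a set of \emph{loose letters}. Each anchored letter is assigned a block of $X_e$, its \emph{anchor}, and different letters have different anchors.
\item There are bijections from the blocks, anchored letters and loose letters of $X_e$ to those of $X_{-e}$, all denoted by a bar. They preserve the sizes of blocks and the assignment of anchors, and those for $e$ and $-e$ are mutually inverse.
\end{enumerate}
\end{definition}

A \emph{choice of $R$-twists} assigns to each block $V$ an $R$-twist $(\tau_V,y_V)$ from $V$ to $\bar V$, in such a way that the twists of $V$ and $\bar V$ are inverse to each other. It determines automorphisms $\alpha_e$ of $F$, given on the basis $X_e$ by
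\begin{equation}\label{alpha}
\alpha_e(z)=
\begin{cases}
\tau_V(z)&\text{if $z$ lies in the block $V$,}\\
\bar z\,y_V&\text{if $z$ has anchor $V$,}\\
\bar z&\text{if $z$ is loose.}
\end{cases}
\end{equation}
Note that $\alpha_{-e}=\alpha_e^{-1}$.

\begin{definition}[Syllables]
Let $w$ be a nontrivial conjugacy class and $V$ a block of $X_e$. The \emph{$V$-syllables} of $w$ are the maximal subwords of the cyclic word $w_{X_e}$ in the letters $V^{\pm1}$, together with the following empty ones. If $V$ is the anchor of $z$, we place an empty $V$-syllable after each $z$ that is not followed by a letter of $V^{\pm1}$, and before each $z^{-1}$ that is not preceded by such a letter.

If $w_{X_e}\in F(V)$, then $w$ has a single syllable, which we call $R$-full if one of its cyclic permutations is $R$-full.
\end{definition}

Thus $w$ has no syllables in $X_e$ exactly when $w_{X_e}$ involves only loose letters.

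\begin{lemma}\label{dichotomy}
There is a bijection between the $V$-syllables of $w$ in $X_e$ and the $\bar V$-syllables of $\alpha_e(w)$ in $X_{-e}$, such that in each corresponding pair at least one syllable is $R$-full.
\end{lemma}

\begin{proof}
If $w_{X_e}$ lies in a single block, this follows from (T1). Otherwise write $w_{X_e}$ as a cyclic sequence of syllables and of anchored or loose letters and their inverses. For a $V$-syllable $g$, let $z$ be the letter with anchor $V$, if there is one. Put $\epsilon=1$ if $g$ is preceded by $z$ and $\delta=1$ if $g$ is followed by $z^{-1}$, and let these numbers be $0$ otherwise. If $\epsilon=\delta$, then $g\ne1$.

By \eqref{alpha}, we obtain $\alpha_e(w)$ by putting a bar on each anchored or loose letter and replacing each syllable $g$ by the reduced word
\[
g'=y_V^{\epsilon}\,\tau_V(g)\,y_V^{-\delta}.
\]
Adjacent syllables belong to different blocks, so further cancellation could arise only where $g'=1$. In that case $\epsilon\ne\delta$, say $\epsilon=1$ and $\delta=0$. Then $g'$ is preceded by $\bar z$, and the next letter is neither $\bar z^{-1}$ nor a letter of $\bar V^{\pm1}$. This remains true when $g'$ is followed by a second empty syllable, because that syllable belongs to another block and is followed by the inverse of another anchored letter.

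So the resulting word is cyclically reduced, and its syllables are exactly the words $g'$. One of $g,g'$ is $R$-full, by (T1) if $\epsilon=\delta$, and by (T2) applied to $g$ or $g^{-1}$ if $\epsilon\ne\delta$.
\end{proof}

Let $V$ be a block of $X_e$ and $V'$ a block of $X_{e'}$, where $e\ne e'$. We write $V\ar V'$ if there is $u\in F(V^\circ)$ such that $u_{X_{e'}}$ has length at least $2$ and has a $V'$-syllable consisting of one letter. We call $u$ a \emph{witness} for this arrow.

\begin{definition}
A twisting pattern is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] For $e\ne e'$, every nontrivial conjugacy class has a syllable in $X_e$ or in $X_{e'}$.
\item[(A2)] For $e\ne e'$, if $F$ acts on a tree with trivial edge stabilizers, and $F(V^\circ)$ fixes a vertex for each block $V$ of $X_e$ and of $X_{e'}$, then $F$ fixes a vertex.
\item[(A3)] There is $r\ge1$ with the following property. Let $j\ge r$, and let $e_0,\dots,e_j\in D$ satisfy $e_{i+1}\ne-e_i$ for all $i$. Then any blocks $V_0$ of $X_{e_0}$ and $V_j$ of $X_{e_j}$ are joined by blocks $V_i$ of $X_{e_i}$ with $\bar V_i\ar V_{i+1}$ for $0\le i<j$.
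\end{enumerate}
\end{definition}

None of these conditions involves the twists.

\subsection{Rich and saturated classes}

Fix an admissible pattern. For $e\ne e'$, let $U_{e,e'}$ consist of the marked letters of the blocks of $X_e$ and $X_{e'}$, together with all products of two marked letters from the same block. If $U_{e,e'}$ were separable, then Serre's lemma, applied to the Bass--Serre tree of the free decomposition, would contradict (A2). By Theorem \ref{whitehead} there is therefore a basis $Y_{e,e'}$ in which the Whitehead graph of $U_{e,e'}$ is connected and has no cut vertex.

Let $\mathcal U$ be a finite set of nontrivial elements that contains all the sets $U_{e,e'}$ and a witness for every arrow. Let $\mathcal Y$ be the set of all the bases $X_e$ and $Y_{e,e'}$. Fix also a primitive element $w^*\in F$.

\begin{convention}\label{R}
Let $C$ satisfy Lemma \ref{bcl} for all pairs of bases in $\mathcal Y$. Choose $l$ so that, for all $u\in\mathcal U$ and $X,Y\in\mathcal Y$, the word $[(u_X)^l]_Y$ still contains $(u_Y)^5$ after $C$ letters are deleted at each end. We let $R$ be any integer such that $R\ge l\,|u_{X_e}|$ and $R>|w^*_{X_e}|$ for all $u\in\mathcal U$ and $e\in D$, and we fix a choice of $R$-twists.
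\end{convention}

A conjugacy class is \emph{rich in the block $V$} if it has an $R$-full $V$-syllable. It is \emph{$e$-rich} if it is rich in some block of $X_e$, and \emph{$e$-saturated} if it is rich in every block of $X_e$. By the choice of $R$, the class of $w^*$ is not $e$-rich for any $e$.

\begin{lemma}\label{transfer}
Let $e\ne e'$, and let $w,w'$ be nontrivial conjugacy classes.
\begin{enumerate}
\item If $w$ is rich in a block $V$ of $X_e$, and $V\ar V'$ for a block $V'$ of $X_{e'}$, then $\alpha_{e'}(w)$ is rich in the block $\overline{V'}$ of $X_{-e'}$.
\item If $w$ has $f$ syllables in $X_e$ that are $R$-full, then it has at least $3f$ syllables in $X_{e'}$.
\item If $w$ is $e$-saturated and $w'$ is $e'$-saturated, then no proper free factor contains representatives of both.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that we are given $f$ distinct $R$-full syllables of $w$, in blocks $V_1,\dots,V_f$ of $X_e$, and elements $u_i\in\mathcal U\cap F(V_i^\circ)$. The $i$-th syllable contains $((u_i)_{X_e})^l$. Let $Y\in\mathcal Y$. The word $[(w_{X_e})^n]_Y$ consists of the $n$-th power of a cyclic permutation of $w_Y$, with a prefix and a suffix that do not depend on $n$. So Lemma \ref{bcl} gives:
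\begin{equation}\label{copies}
\text{$(w_Y)^n$ contains $n-O(1)$ copies of $((u_i)_Y)^5$ for each $i$, all pairwise disjoint.}
\end{equation}

If $u$ is a witness for $V\ar V'$, then $(u_{X_{e'}})^5$ contains three letters of $(V')^{\pm1}$, each flanked on both sides by letters outside $(V')^{\pm1}$. Taking $Y=X_{e'}$ in \eqref{copies}, we see that in the situation of (1) the class $w$ has a one-letter $V'$-syllable. This syllable is not $R$-full, so (1) follows from Lemma \ref{dichotomy}.

By (A3), every block of $X_e$ has an arrow to some block of $X_{e'}$. Taking the $u_i$ to be witnesses, we find $3fn-O(1)$ one-letter syllables inside $(w_{X_{e'}})^n$. Letting $n\to\infty$ proves (2).

For (3), take $Y=Y_{e,e'}$. By \eqref{copies}, the Whitehead graph of $\{w,w'\}$ in this basis contains that of $U_{e,e'}$. Hence it is connected and has no cut vertex, and $\{w,w'\}$ is not separable.
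\end{proof}

\begin{proposition}\label{atoroidal}
No nonempty reduced word in $\alpha_1^{\pm1},\dots,\alpha_m^{\pm1}$ fixes a nontrivial conjugacy class.
\end{proposition}

\begin{proof}
Suppose otherwise. After conjugating, we may assume that the word is cyclically reduced. We then have periodic sequences $(e_i)_{i\in\ZZ}$ in $D$ and $(w_i)_{i\in\ZZ}$ of nontrivial classes, with $e_{i+1}\ne-e_i$ and $w_i=\alpha_{e_i}(w_{i-1})$.

Let $n_i$ be the number of syllables of $w_{i-1}$ in $X_{e_i}$. By Lemma \ref{dichotomy} this is also the number of syllables of $w_i$ in $X_{-e_i}$. Let $f_i^-$ and $f_i^+$ count the $R$-full syllables in these two collections, so that $f_i^-+f_i^+\ge n_i$. Lemma \ref{transfer}(2) gives $n_{i-1}\ge3f_i^-$ and $n_{i+1}\ge3f_i^+$. Therefore
\[
n_{i-1}+n_{i+1}\ge3n_i .
\]
Summing over a period shows that every $n_i$ is zero, which contradicts (A1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
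By Proposition \ref{atoroidal}, the outer classes of $\alpha_1,\dots,\alpha_m$ freely generate a purely atoroidal group. It remains to bound distances in $\FF$ from below.

Let $e_1,\dots,e_L\in D$ satisfy $e_{i+1}\ne-e_i$, where $L\ge2r+2$, and put $\gamma_i=\alpha_{e_i}\circ\dots\circ\alpha_{e_1}$, with $\gamma_0$ the identity. A nontrivial class $w$ is \emph{forward rich at $i$} if $\gamma_i(w)$ is $e_{i+1}$-rich, and \emph{backward rich at $i$} if $\gamma_i(w)$ is $(-e_i)$-rich. Define forward and backward saturation in the same way. From Lemma \ref{transfer}(1) and (A3) we get:
\begin{enumerate}
\item[(a)] If $w$ is backward rich at $i$, then it is backward saturated at each $j$ with $i+r\le j\le L$. If $w$ is forward rich at $i$, then it is forward saturated at each $j$ with $0\le j\le i-r$.
\end{enumerate}
By (A1), the class $\gamma_{i+1}(w)$ has a syllable in $X_{-e_{i+1}}$ or in $X_{e_{i+2}}$. So Lemma \ref{dichotomy} gives:
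\begin{enumerate}
\item[(b)] For $0\le i\le L-2$, the class $w$ is forward rich at $i$ or $i+1$, or else it is backward rich at $i+1$ or $i+2$.
\end{enumerate}
Let $\ell(w)$ be the largest $i$ at which $w$ is forward saturated, and let $\ell(w)=0$ if there is no such $i$.

\begin{claim*}
If $w$ and $w'$ have representatives in a common proper free factor, then $|\ell(w)-\ell(w')|\le3r+2$.
\end{claim*}

Suppose that $\ell(w')\ge\ell(w)+3r+3$, and put $i=\ell(w)+r+1$. By (a) and the definition of $\ell(w)$, the class $w$ is forward rich at neither $i$ nor $i+1$. By (b) and (a) it is therefore backward saturated at $j=i+2+r$. Since $j\le\ell(w')-r$, the class $w'$ is forward saturated at $j$. As $-e_j\ne e_{j+1}$, the classes $\gamma_j(w)$ and $\gamma_j(w')$ contradict Lemma \ref{transfer}(3). This proves the claim.

The class $w^*$ is not forward rich at $0$, so $\ell(w^*)<r$ by (a). The class $w^{**}=\gamma_L^{-1}(w^*)$ is not backward rich at $L$, so by (a) it is not backward rich at any index $i\le L-r$. Applying (b) with $i=L-r-2$, and then (a), gives $\ell(w^{**})\ge L-2r-2$.

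Given an edge path in $\FF$ from $\langle w^*\rangle$ to $\langle w^{**}\rangle$, choose a nontrivial element in each factor along it, starting with $w^*$ and ending with $w^{**}$. The claim applies to each consecutive pair. Hence
\[
d_{\FF}\bigl(\langle w^*\rangle,\gamma_L^{-1}\langle w^*\rangle\bigr)\ \ge\ \frac{L}{3r+2}-1 .
\]
Orbit maps are Lipschitz, so the orbit map is a quasi-isometric embedding.
\end{proof}

\section{Hyperbolic groups with many fibrations}

In this section we prove Theorem \ref{main}. Fix $m\ge2$ and $k\ge1$. We first describe $2^k$ twisting patterns and show that all but one of them are admissible. We then show that, for a common choice of twists, all $2^k$ patterns define the same extension group.

\subsection{The arrays}

We take $k$ disjoint copies, called \emph{families}, of the following letters:
\begin{align*}
&a_j,\ b_j&&(1\le j\le m),\\
&h_{\sigma,c},\ o_{\sigma,c}&&(\sigma\in\Sym(D),\ c\in D),\\
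&p_{i,f},\ p'_{i,f},\ q_{i,f},\ q'_{i,f}&&(i,f\in D,\ f\ne-i).
\end{align*}
We omit the family from the notation, and often the subscript $(i,f)$ as well. Put $a_{-j}=a_j^{-1}$ and $b_{-j}=b_j^{-1}$.

Each family has an array whose cells are indexed by pairs $(s,t)\in D\times D$, where $s$ is the row and $t$ is the column. We fill the cells with \emph{entries} of two kinds, as follows.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
\text{inner entry}&\text{cells}&\text{outer entry}&\text{cells}\\ \hline
h_{\sigma,c}&(s,\sigma(s)),\ s\in D&o_{\sigma,c}&(s,\sigma(s)),\ s\in D\\
p_{i,f}&(s,s),\ s\ne i&q_{i,f}&(s,s),\ s\ne i\\
p'_{i,f}&(f,i)&q'_{i,f}&(i,f)\\
&&p'_{i,f}q'_{i,f}&(s,s),\ s\notin\{-i,f\}
\end{array}
\]
Every entry is marked, except for $h_{\sigma,c}$ and $o_{\sigma,c}$ in the cell $(c,\sigma(c))$. Apart from its last line, the table is symmetric under transposing the array and exchanging the two kinds. The entries $p'q'$ are what will make the rows and the columns behave differently.

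We group the entries into \emph{packets}. For $s\ne t$, the entries of one kind in the cell $(s,t)$ of one family form a packet. For $s=t$, the entries of one kind in the cells $(s,s)$ of \emph{all} the families together form a single \emph{diagonal} packet. Each packet is a marked alphabet.

For a packet $V$ in the cell $(s,t)$, let $\bar V$ be the packet of the same kind in the cell $(-s,-t)$, in the same family if $s\ne t$. The number of $\sigma$ with $\sigma(s)=t$ does not depend on $(s,t)$, and the set of subscripts $(i,f)$ is invariant under negation. Hence $|\bar V|=|V|$.

\subsection{Rows and columns}

Let $\omega$ assign to each family one of the two words \emph{row} and \emph{column}. For a row family, take the free group on the letters $b_j,h,o,p,p',q$, and put $q'_{i,f}=q_{i,f}^{\,b_i}$. For a column family, take the free group on the letters $a_j,h,o,p,q,q'$, and put $p'_{i,f}=p_{i,f}^{\,a_i}$. Let $F_\omega$ be the free product of these $k$ groups. Its rank is the number $N$ in Theorem \ref{main}, and every entry is now an element of $F_\omega$.

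Let $B_\omega<F_\omega$ be generated by the $b_j$ of the row families and the $a_j$ of the column families. By \emph{line $e$} we mean row $e$ in a row family and column $e$ in a column family. Let $Z_e$ consist of the letters $p_{e,f},p'_{-e,f}$ of the row families and the letters $q_{e,f},q'_{-e,f}$ of the column families. Adding or removing the prime gives a bijection $z\mapsto z^\dagger$ from $Z_e$ to $Z_{-e}$.

\begin{lemma}\label{basis}
For each $e\in D$, the entries in line $e$, the letters of $Z_e$, and the given generators of $B_\omega$ together form a basis of $F_\omega$.
\end{lemma}

\begin{proof}
Consider a row family. Row $e$ contains each $h_{\sigma,c}$ and each $o_{\sigma,c}$ exactly once. For each subscript $(i,f)$ the list has three further elements. The first is $p$, which is an entry if $e\ne i$ and lies in $Z_e$ if $e=i$. The second is $q$ if $e\ne i$, and $q'=q^{b_i}$ if $e=i$. The third is $p'$ if $e\in\{-i,f\}$, and $p'q'$ otherwise. So the list is obtained from the defining basis by Nielsen moves. For a column family, exchange the roles of $p$ and $q$, and of $a$ and $b$.
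\end{proof}

We now define a twisting pattern $\mathcal P_\omega$ on $F_\omega$. For $e>0$, the tables below list the members of $X_e$ next to the corresponding members of $X_{-e}$. In them $t\in D$ and $1\le j,s\le m$. For a row family:
\[
\begin{array}{l|l|l}
&X_e&X_{-e}\\ \hline
\text{block, for a packet $V$ in the cell $(e,t)$}&V&\bar V^{\,b_t^{-1}b_e}\\
\text{letter anchored at the inner block of the cell $(e,-j)$}&b_j&b_j^{\,b_e}\\
\text{loose letter, for $z\in Z_e$}&z&(z^\dagger)^{b_e}
\end{array}
\]
For a column family:
\[
\begin{array}{l|l|l}
&X_e&X_{-e}\\ \hline
\text{block, for a packet $V$ in the cell $(s,e)$}&V^{a_sa_e^{-1}}&\bar V\\
\text{block, for a packet $V$ in the cell $(-s,e)$}&V^{a_e^{-1}}&\bar V^{a_s}\\
\text{letter anchored at the inner block of the cell $(-s,e)$}&a_s^{\,a_e^{-1}}&a_s\\
\text{loose letter, for $z\in Z_e$}&z^{a_e^{-1}}&z^\dagger
\end{array}
\]
In both tables the diagonal packets are conjugated by the identity, so each of them gives one well-defined block. Anchors are never diagonal, and different anchored letters have different anchors.

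For every $e\in D$, the anchored letters of $X_e$ form a basis of $B_\omega$. The other members of $X_e$ are $B_\omega$-conjugates of the remaining elements listed in Lemma \ref{basis}. So $X_e$ is a basis of $F_\omega$, and $\mathcal P_\omega$ is a twisting pattern. We refer to its blocks by their packets.

\begin{proposition}\label{admissible}
If $\omega$ has at least one row family, then $\mathcal P_\omega$ is admissible.
\end{proposition}

\begin{proof}
Throughout, $e\ne e'$ are elements of $D$.

\medskip
\noindent\textbf{Condition (A1).} The sets $Z_e$ and $Z_{e'}$ are disjoint subsets of the defining basis of $F_\omega$. Consider the retraction $F_\omega\to F(Z_e)$ that kills the other letters of this basis. It is injective on the subgroup generated by the loose letters of $X_e$, and it kills the loose letters of $X_{e'}$. So no nontrivial conjugacy class meets both of the subgroups generated by these two sets of loose letters.

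\medskip
\noindent\textbf{Condition (A2).} Consider an action as in (A2). Since edge stabilizers are trivial, a nontrivial element fixes at most one vertex. For each packet $V$ in line $e$ or $e'$, the subgroup generated by the marked entries of $V$ fixes a unique vertex, and packets with a common marked entry give the same vertex.

In a row family, the inner packets in the cells $(e,t)$ and $(e',t')$ have a common marked entry whenever $t\ne t'$. Indeed, take $h_{\sigma,c}$ with $\sigma(e)=t$, $\sigma(e')=t'$ and $c\notin\{e,e'\}$. The transposed statement holds in a column family. Since $|D|\ge4$ and the diagonal packets meet every family, all the inner packets in the two lines give the same vertex $x$. Likewise all the outer packets give one vertex $x'$. Each letter $h$ or $p$ is a marked entry in at least one of the two lines, so it fixes $x$. In the same way each letter $o$ or $q$ fixes $x'$.

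In a row family, take any $i\notin\{-e,-e'\}$ and consider the subscript $(i,f)$ with $f=e$. Then $p'$ is an inner entry in row $e$, so it fixes $x$. The product $p'q'$ is an outer entry in row $e'$, so it fixes $x'$. The element $q'=q^{b_i}$ fixes $b_i^{-1}x'$. By Serre's lemma, $p'$ and $q'$ have a common fixed vertex. Therefore
\[
x=x'=b_i^{-1}x'.
\]
This shows that $x=x'$, and that $b_j$ fixes $x$ unless $\{e,e'\}=\{j,-j\}$. In the remaining case $q'_{j,j}$ is an entry in row $j$. It then fixes both $x$ and $b_j^{-1}x$, so again $b_j$ fixes $x$. It follows that every $q'$ fixes $x$. So does every $p'_{i,f}$, because either $p'$ or $p'q'$ is an entry in each row other than $-i$.

Thus all generators of the row families fix $x$. Now that $x=x'$ is known, the transposed argument, with $p,q$ and $a,b$ exchanged, shows the same for the column families. So $F_\omega$ fixes $x$.

\medskip
\noindent\textbf{Condition (A3).} Let $v_1,v_2$ be entries from different packets of line $e'$, and let $g\in B_\omega$. The cyclic $X_{e'}$-word of $v_1v_2^{\,g}$ consists of one letter from each of the two blocks, separated by words in the anchored letters. So it has a one-letter syllable in each of these blocks. We use this observation to find three types of arrows from $X_e$ to $X_{e'}$.

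(i) Fix a family and a kind. Each line has $2m$ packets of this kind that meet this family. Index them by their column in a row family, and by their row in a column family. If $t\ne t'$, then the packet of index $t$ in line $e$ has an arrow to the packet of index $t'$ in line $e'$. For inner packets of a row family, a witness is $h_{\sigma_1,c}h_{\sigma_2,c}$, where
\[
c\ne e,\qquad \sigma_1(e)=\sigma_2(e)=t,\qquad \sigma_1(e')=t',\qquad \sigma_2(e')\notin\{t,t'\}.
\]
For outer packets use the letters $o$. For a column family, replace $\sigma_1,\sigma_2$ by their inverses and take $c\ne t$.

(ii) Some outer block has an arrow to an inner block. In a row family, take $f=e'$ and $i\notin\{-e,-e'\}$. Then $p'q'$ is a marked outer entry in row $e$. In row $e'$, the letter $p'$ is an inner entry and $q'$ is a $B_\omega$-conjugate of an outer entry. So $p'q'$ is a witness.

(iii) Some inner block has an arrow to an outer block. In a row family, take $f=e$ and $i\notin\{-e,e',-e'\}$, which is possible as $|D|\ge4$. Then $p'$ is a marked inner entry in row $e$. Both $p'q'$ and $q$ are letters of the outer diagonal block of $X_{e'}$, and
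\[
p'=(p'q')\;b_i^{-1}\,q^{-1}\,b_i .
\]
Since $b_i$ is a nontrivial word in the anchored letters of $X_{e'}$, the element $p'$ is a witness.

Now let $e_0,e_1,\dots$ and $V_0$ be as in (A3). Put $S_0=\{V_0\}$, and let $S_{n+1}$ be the set of blocks $V'$ of $X_{e_{n+1}}$ such that $\bar V\ar V'$ for some $V\in S_n$. Choose a family that $V_0$ meets, and for the moment consider only blocks of the same kind as $V_0$.

By (i), the set $S_1$ contains at least two blocks that meet the chosen family. So $S_2$ contains all the blocks that meet it, including the diagonal one. Then $S_3$ contains at least two blocks meeting each family, and $S_n$ contains all blocks of this kind for $n\ge4$. By (ii) or (iii), the set $S_5$ contains a block of the other kind. Repeating the argument, we find that $S_n$ contains every block for $n\ge9$. So (A3) holds with $r=9$.
\end{proof}

\subsection{The extension group}

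Let $R$ be large enough that Theorem \ref{criterion} applies to the $2^k-1$ patterns of Proposition \ref{admissible}. For each packet $V$ in a positive row, use Proposition \ref{twistsexist} to choose an $R$-twist $(\tau_V,y_V)$ from $V$ to $\bar V$, and give $\bar V$ the inverse twist. This is a choice of $R$-twists for every $\mathcal P_\omega$ at once. Let $\alpha^\omega_e$ denote the resulting automorphisms \eqref{alpha} of $F_\omega$.

Let $E$ be the group generated by new letters $d_1,\dots,d_m$ and by the letters of all the families, with the following relations:
\begin{align}
a_jb_j&=d_j&&\text{in each family, for }1\le j\le m;\label{r1}\\
p'_{i,f}=p_{i,f}^{\,a_i},\qquad q'_{i,f}&=q_{i,f}^{\,b_i}&&\text{in each family};\label{r2}\\
v^{a_sb_t}&=\tau_V(v)&&\text{for each packet $V$ in a cell $(s,t)$ with $s>0$, and $v\in V$};\label{r3}\\
a_sb_j^{-1}&=b_j^{-1}a_s\,y_V&&\text{in each family, for }1\le s,j\le m.\label{r4}
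\end{align}
In \eqref{r4}, $V$ is the inner packet in the cell $(s,-j)$ of that family. In \eqref{r3}, the letters $a_s,b_t$ belong to the family of $V$. If $V$ is diagonal, the conjugator is $d_s$, whichever family is used.

\begin{proposition}\label{same}
For each $\omega$, the relations \eqref{r1}--\eqref{r4} are equivalent to the presentation
\[
E=\bigl\langle F_\omega,\,d_1,\dots,d_m\ \big|\ z^{d_e}=\alpha^\omega_e(z)\ \text{ for } 1\le e\le m,\ z\in X_e\bigr\rangle=F_\omega\rtimes F_m .
\]
\end{proposition}

\begin{proof}
In a row family, use \eqref{r1} to eliminate $a_e=d_eb_e^{-1}$, and use the second relation of \eqref{r2} to eliminate the letters $q'$. For $1\le e\le m$, the remaining relations can be written as
\begin{align*}
v^{a_e}&=\tau_V(v)^{b_t^{-1}}&&\text{for $v\in V$, with $V$ in the cell $(e,t)$},\\
b_j^{\,a_e}&=b_j\,y_V^{\,b_j}&&\text{for the inner packet $V$ in the cell $(e,-j)$},\\
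z^{a_e}&=z^\dagger&&\text{for the letters $z\in Z_e$ of the family}.
\end{align*}
These come from \eqref{r3}, from \eqref{r4}, and from the first relation of \eqref{r2}, respectively. Conjugating both sides by $b_e$ turns them into the relations $z^{d_e}=\alpha^\omega_e(z)$ for the members of $X_e$ in the row table.

In a column family, eliminate $b_e=a_e^{-1}d_e$, and use the first relation of \eqref{r2} to eliminate the letters $p'$. For $1\le e,s\le m$, the remaining relations can be written as
\begin{align*}
(v^{a_s})^{b_e}&=\tau_V(v)&&\text{for $v\in V$, with $V$ in the cell $(s,e)$},\\
v^{b_e}&=\tau_V(v)^{a_s}&&\text{for $v\in V$, with $V$ in the cell $(-s,e)$},\\
a_s^{\,b_e}&=a_s\,y_V^{\,a_s}&&\text{for the inner packet $V$ in the cell $(-s,e)$},\\
z^{b_e}&=z^\dagger&&\text{for the letters $z\in Z_e$ of the family}.
\end{align*}
The first line is \eqref{r3}, and the last is the second relation of \eqref{r2}. The second line is equivalent to the relations \eqref{r3} for the packet $\bar V$ in the cell $(s,-e)$, because $\tau_V=\tau_{\bar V}^{-1}$. For the third line, rewrite \eqref{r4} as $a_s=(a_sy_{\bar V})^{b_e}$. Given the second line, this is equivalent to
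\[
a_s^{\,b_e}=a_s\,(y_{\bar V}^{-1})^{b_e}=a_s\,\bigl(\tau_V(y_{\bar V})^{-1}\bigr)^{a_s}=a_s\,y_V^{\,a_s}.
\]
Since $g^{b_e}=(g^{a_e^{-1}})^{d_e}$ for all $g$, these four lines are the relations $z^{d_e}=\alpha_e^\omega(z)$ for the members of $X_e$ in the column table.

For a diagonal packet, both computations give the same relation $v^{d_e}=\tau_V(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{same}, each $F_\omega$ is a normal subgroup of $E$, free of rank $N$, and the quotient is freely generated by the images of $d_1,\dots,d_m$. The letter $a_1$ of a column family lies in $F_\omega$, while the letter $a_1=d_1b_1^{-1}$ of a row family does not. So the $2^k$ subgroups $F_\omega$ are distinct.

Suppose that $\omega$ has a row family. By Proposition \ref{admissible} and Theorem \ref{criterion}, the monodromy is injective, and its image is convex cocompact and purely atoroidal. This proves (2), and Theorem \ref{DT} shows that $E$ is hyperbolic.

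Now let $\omega$ have only column families. Let $A<F_\omega$ be the proper free factor generated by all the letters $a_j$, $h_{\sigma,c}$ and $p_{i,f}$. The inner entries in any column are the letters $h_{\sigma,c}$ together with, for each $(i,f)$, exactly one of $p$ and $p'=p^{a_i}$. Hence, for every $e\in D$, the anchored letters and the inner blocks of $X_e$ generate $A$. All anchors are inner blocks, so \eqref{alpha} gives $\alpha_e^\omega(A)=A$.

Finally, this last monodromy is also injective. A nontrivial element of its kernel would lift to an element of $E$ that centralizes $F_\omega$ and has infinite order modulo $F_\omega$. Then the hyperbolic group $E$ would contain $\ZZ^2$. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{notinvariant}]
Take $k=1$ in Theorem \ref{main}, and let $\Gamma$ and $\Gamma'$ be the monodromy groups of the row and column fibrations. Both monodromies are injective, so $E_\Gamma\cong E\cong E_{\Gamma'}$. The group $\Gamma$ is convex cocompact, while every element of $\Gamma'$ fixes the conjugacy class of $A$. For $m=2$ the rank is $N=2+192+36=230$.
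\end{proof}

\end{document}
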